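\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{oss}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\gv}{\mathbf{g}}
\newcommand{\bv}{\mathbf{b}}
\newcommand{\fv}{\mathbf{f}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\ph}{\varphi}
\newcommand{\hp}{\widehat{\varphi}}
\newcommand{\hr}{\widehat{\rho}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\e}{\epsilon}
\newcommand{\UU}{\mathcal{U}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\osc}{osc}
\allowdisplaybreaks

\begin{document}

\title{Nonlocal Cahn-Hilliard-Hele-Shaw systems with strongly degenerate mobility:\\ the sharp range of Lipschitz well-posedness}
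\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We consider the nonlocal Cahn-Hilliard-Hele-Shaw system in a bounded domain of dimension two or three. The viscosity depends on the concentration, the potential is logarithmic, and the mobility vanishes like $(1-s^2)^n$. For $n>1$ the diffusion degenerates at both pure phases as in the porous medium equation. We prove that, if $1\le n<3$, every measurable initial datum with values in $[-1,1]$ generates exactly one weak solution. This solution depends on the datum in a Lipschitz continuous way in the dual of $H^1$. The viscosity ratio is arbitrary and nothing is assumed on the H\"older exponent of the pressure. We then show that the range is sharp: for every $n\ge3$ the Lipschitz estimate fails, even for smooth data which avoid the pure phases.
\end{abstract}

\section{Introduction}

Phase separation of two incompressible fluids in a Hele-Shaw cell, or in a porous medium, $\Omega\subset\mathbb{R}^d$, $d=2,3$, is modeled in the presence of long range interactions by the system
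\begin{align}
&\eta(\ph)\uu+\nabla\pi=\mu\nabla\ph,\qquad \dv\uu=0,\label{sy1}\\
&\ph_t+\uu\cdot\nabla\ph=\dv(m(\ph)\nabla\mu),\qquad \mu=F'(\ph)-J*\ph\label{sy2}
\end{align}
in $Q_T:=\Omega\times(0,T)$, together with the conditions
\begin{equation}\label{sy3}
\uu\cdot\nn=m(\ph)\partial_\nn\mu=0\ \text{ on }\Gamma\times(0,T),\qquad \ph(0)=\ph_0\ \text{ in }\Omega .
\end{equation}
The unknowns are the concentration difference $\ph\in[-1,1]$, the velocity $\uu$ and the pressure $\pi$, and $\nn$ is the exterior normal to $\Gamma:=\partial\Omega$. The kernel $J$ is even. The reference choices for the viscosity, the entropy and the mobility are
\begin{equation}\label{ref}
\eta(s)=\nu_1\frac{1+s}2+\nu_2\frac{1-s}2,\qquad F''(s)=\frac{\vartheta}{1-s^2},\qquad m(s)=(1-s^2)^n,
\end{equation}
with $\nu_1,\nu_2,\vartheta>0$. The diffusion coefficient in \eqref{sy2} is $\lambda:=mF''$.

The nonlocal Cahn-Hilliard equation goes back to \cite{GL}. With constant viscosity and mobility, problem \eqref{sy1}-\eqref{sy3} is well posed by \cite{DPGG}. Variable viscosity and degenerate mobility were treated by Cavaterra, Frigeri and Grasselli \cite{CFG}, building on \cite{FGGS,FGR}. They assume that $\lambda$ is bounded away from zero, which means $n=1$ in \eqref{ref}. They construct weak and strong solutions and prove weak-strong uniqueness for $d=2$. For $d=3$ their weak-strong uniqueness theorem requires a constant $\lambda$ and a pressure with H\"older exponent larger than $1/5$. They obtain uniqueness of weak solutions only for constant $\eta$.

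If $n>1$, as for the biquadratic mobility, then $\lambda$ vanishes at $\pm1$. The usual uniqueness proofs for coupled degenerate equations rest on an $H^{-1}$ estimate in which each coupling nonlinearity $f$ has to satisfy
\[
|f(s)-f(s')|^2\le C(s-s')\int_{s'}^s\lambda .
\]
See \cite{Chen} for two-phase flows and \cite{Shi} for volume-filling chemotaxis. For $n>1$ this condition is violated both by the convective flux $\ph\uu$ and, if $\nu_1\ne\nu_2$, by the viscosity.

In this paper we drop the lower bound on $\lambda$ and we find all $n\ge1$ for which weak solutions satisfy
\begin{equation}\label{lip}
\|\ph_2(t)-\ph_1(t)\|_{H^1(\Omega)'}\le Ce^{Ct}\|\ph_2(0)-\ph_1(0)\|_{H^1(\Omega)'}
\end{equation}
with $C$ independent of the solutions. \emph{For $1\le n<3$, weak solutions are unique and \eqref{lip} holds} (Theorem \ref{main}). \emph{For $n\ge3$, estimate \eqref{lip} is false} as soon as $J*1$ is not constant in $\Omega$ (Theorem \ref{sharp}). We take $\eta$ of class $C^2$ and $F$ of logarithmic type. This is more restrictive than in \cite{CFG}, but it includes \eqref{ref}. We do not decide whether uniqueness alone survives for $n\ge3$.

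The observation that the pressure is H\"older continuous comes from \cite{CFG}. Our main step is to show that, for $n<3$, the flow of $\uu$ is bi-Lipschitz uniformly with respect to the distance from the pure phases. We prove this by applying the intrinsic Harnack inequality of \cite{DGV} in Lagrangian coordinates. The same argument controls $\nabla\ph$ and $\nabla\uu$ along arbitrary curves by an action integral, in the spirit of \cite{LY}. The associated value function then serves as a weight in the $H^{-1}$ estimate. To reach arbitrary weak solutions we use the error formula for Lipschitz semigroups known from conservation laws \cite{Bre}. The counterexample follows the large deformation strategy of \cite{BL}. A related gluing of scales for the inviscid porous media equation appears in \cite{BCM}.

Section \ref{sec:not} collects known tools. Weak and regular solutions are constructed in Sections \ref{sec:weak} and \ref{sec:reg}. Section \ref{sec:fur} contains the uniform estimates, and Section \ref{sec:uni} the well-posedness theorem. The case $n\ge3$ is the subject of Section \ref{sec:sharp}. Open questions are listed in Section \ref{sec:con}.

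\section{Notation and useful results}\label{sec:not}

The domain $\Omega$ is bounded, connected and of class $C^\infty$. We set $H:=L^2(\Omega)$ and $V:=H^1(\Omega)$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the scalar product of $H$, and $[\,\cdot\,]_{\beta,E}$ for the H\"older seminorm on $E$. The space of square integrable solenoidal fields tangent to $\Gamma$ is $G_{div}$, and $P$ is the Helmholtz projector onto it. Convolutions with $J$ are taken over $\Omega$. Moreover,
\[
\Omega_r(x):=\{y\in\Omega:|y-x|<r\},\qquad M_qf(x):=\sup_{r>0}\Big(\frac1{|\Omega_r(x)|}\int_{\Omega_r(x)}|f|^q\Big)^{1/q}.
\]
A constant is \emph{structural} if it depends only on $\Omega,J,\eta,m,F$. Unless otherwise stated, $C$, $c$ and the constants implied by $\lesssim$ and $\approx$ are structural.

We first recall the De Giorgi-Nash and Schauder estimates (see \cite{DiB,LSU,Lie}). Item (iii) below is the usual consequence of freezing the coefficients. In both statements $\mathfrak a$ is a measurable function with $\Lambda^{-1}\le\mathfrak a\le\Lambda$.

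\begin{prop}\label{ell}
Let $\pi\in V$ satisfy $(\mathfrak a\nabla\pi,\nabla\psi)=(\fv,\nabla\psi)$ for all $\psi\in V$. Then $[\pi]_{\alpha,\Omega}\le C\|\fv\|_\infty$, where $\alpha\in(0,1)$ and $C$ depend on $\Lambda,\Omega$. If $\beta\in(0,1)$, $r\le1$ and $r^\beta[\mathfrak a]_{\beta,\Omega}\le\Lambda'$, then, with $C$ depending also on $\beta,\Lambda'$,
\[
\|\nabla\pi\|_\infty+r^\beta[\nabla\pi]_{\beta,\Omega}\le C\Big(r^{-1}\sup_x\osc_{\Omega_r(x)}\pi+\|\fv\|_\infty+r^\beta[\fv]_{\beta,\Omega}\Big).
\]
\end{prop}

\begin{prop}\label{par}
Let $O$ be $\mathbb R^d$ or a dilation of $\Omega$ by a factor at least one. Let $z$ be a weak solution of $z_t+\bv\cdot\nabla z=\dv(\mathfrak aA\nabla z+\fv)$ in the part of a cylinder of fixed size which lies in $O$, with no flux through $\partial O$. Assume $|A-I|\le1/2$ and $|z|,|\bv|,|\fv|\le\Lambda$. The following hold on smaller cylinders with the same top, with bounds depending only on the quantities in the assumptions.
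\begin{description}
\item[(i)] $z$ is H\"older continuous, with exponent depending only on $\Lambda$ and $\Omega$. This holds up to the initial time if the initial value is Lipschitz.
\item[(ii)] If $A=I$ and $\mathfrak a,\fv\in C^{\beta,\beta/2}$, then $\nabla z\in C^{\beta,\beta/2}$.
\item[(iii)] Let $O=\mathbb R^d$, $\mathfrak a\in C^{\beta,\beta/2}$ and $\gamma\in(0,1)$. If $\sup|A-I|$ is small enough in terms of $\gamma,d,\Lambda$, then $z$ is of class $C^{1-\gamma}$ in space.
\end{description}
\end{prop}

The next result is taken from \cite[Ch.~4, Prop.~7.1, and Ch.~5, Secs.~15-16]{DGV}. For $\kappa=0$ it is the classical theory of Nash and Moser. We denote by $\mathcal Q_r$ the cube of side $2r$ centered at a given point $x_0$.

\begin{prop}\label{dgv}
Let $\kappa\ge0$, and let $\mathbb A(x,t)$ be a measurable $N\times N$ matrix with $|\mathbb A|\le\Lambda$ and $\mathbb A\xi\cdot\xi\ge|\xi|^2/\Lambda$. Consider continuous nonnegative weak solutions and supersolutions of $R_t=\dv(R^\kappa\mathbb A\nabla R)$. All constants below depend on $N,\kappa,\Lambda$.
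\begin{description}
\item[(i)] Given $k>0$ there are $L,c>0$ with the following property. If $R$ is a supersolution near $\overline{\mathcal Q}_{16r}\times[s,s+Lr^2]$ and $R(s)\ge k$ on half of $\mathcal Q_r$, then $R\ge c$ on $\mathcal Q_r\times(s+Lr^2/2,s+Lr^2]$.
\item[(ii)] Solutions satisfy an interior H\"older estimate depending on $\sup R$.
\item[(iii)] There are $c,C>0$ such that, if $R(x_0,t_0)>0$, $s=(c/R(x_0,t_0))^\kappa r^2$, and $R$ is a solution near $\overline{\mathcal Q}_{4r}\times[t_0-16s,t_0+16s]$, then $R(x_0,t_0)\le C\inf_{\mathcal Q_r}R(\cdot,t_0+s)$.
\end{description}
\end{prop}

Finally, we need two estimates for the div-curl system.

\begin{prop}\label{dc}
Let $\vv\in G_{div}$ and $f:=\curl\vv\in L^2$. Then $\vv\in V^d$. If $q>2$ and $Z:=1+M_qk$ for a bounded function $k$, then
\begin{equation}\label{dc1}
\|Z^{-1}\nabla\vv\|\le C_q\big(\|Z^{-1}f\|+\|\vv\|\big).
\end{equation}
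If $\vv,f\in C^\beta(\Ob)$, then $\vv\in C^{1,\beta}(\Ob)$ and, for $0<r\le1$,
\begin{equation}\label{dc2}
|\nabla\vv(x)|\le C_\beta\Big(\|\vv\|_\infty+\sup_{\Omega_r(x)}|f|+r^\beta[f]_{\beta,\Omega_r(x)}+\int_{\Omega\setminus\Omega_{r/2}(x)}\frac{|f(y)|}{|x-y|^d}\,dy\Big).
\end{equation}
\end{prop}

\begin{proof}
Identify $\vv$ with a $1$-form. Let $\mathcal R:=(I+\mathrm d\mathrm d^*+\mathrm d^*\mathrm d)^{-1}$ with absolute boundary conditions (see \cite{Sch}). Since $\mathcal R$ commutes with $\mathrm d$ and $\mathrm d^*$, we have $\vv=\mathcal R\vv+\mathrm d^*\mathcal Rf$. By elliptic regularity, $\nabla\mathcal R$ is bounded on $L^2$, $L^\infty$ and $C^\beta$, and $\mathcal T:=\nabla\mathrm d^*\mathcal R$ is bounded on $L^2$ and $C^\beta$. By the Green matrix estimates of \cite{Sol}, the kernel of $\mathcal T$ is $O(|x-y|^{-d})$ and its first derivatives are $O(|x-y|^{-d-1})$. Thus $\mathcal T$ is a Calder\'on-Zygmund operator on $\Omega$, and it is bounded on $L^2$ with any $A_2$ weight \cite{AV}. As $2/q<1$, the weight $Z^2$ belongs to $A_1$ uniformly in $k$ \cite{CR}. Hence $Z^{-2}\in A_2$, and \eqref{dc1} follows.

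For \eqref{dc2}, take a cutoff $\chi$ between the balls of radii $r/2$ and $r$ about $x$. Use the kernel bound for $(1-\chi)f$, and the inequality $|\mathcal T(\chi f)(x)|\lesssim r^\beta[\mathcal T(\chi f)]_{\beta,\Omega}+r^{-d/2}\|\mathcal T(\chi f)\|$ for $\chi f$.
\end{proof}

\section{Existence of weak solutions}\label{sec:weak}

The following assumptions are in force throughout the paper.
\begin{description}
\item[(H1)] $\eta\in C^2([-1,1])$ is strictly positive.
\item[(H2)] $J$ is even, and either $J\in W^{2,1}_{loc}(\mathbb R^d)$ or $J$ is admissible in the sense of \cite{BRB}. The latter means that $J=\tilde J(|x|)\in W^{1,1}_{loc}(\mathbb R^d)\cap C^3(\mathbb R^d\setminus\{0\})$, $\tilde J$ is nonincreasing, $\tilde J''$ and $\tilde J'(r)/r$ are monotone near $0$, and $|D^3J|\le C|x|^{-d-1}$.
\item[(H3)] $m(s)=(1-s^2)^nm_0(s)$ and $F''(s)=f_0(s)/(1-s^2)$, where $n\ge1$ is real and $m_0,f_0\in C^2([-1,1])$ are strictly positive.
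\end{description}
Set $\kappa:=n-1$ and $B(s):=\int_0^s\lambda$. Then
\begin{equation}\label{str}
\lambda\approx(1-|s|)^\kappa,\qquad m\lesssim(1-|s|)\lambda,\qquad |m'|+(1-|s|)|\lambda'|\lesssim\lambda .
\end{equation}

\begin{oss}\rm
For $1<p<\infty$ and $0<\beta<1$, assumption \textbf{(H2)} gives
\begin{equation}\label{J}
\|\nabla J*f\|_{W^{1,p}}\le C_p\|f\|_p,\quad \|\nabla J*f\|\lesssim\|f\|_{V'},\quad \|\nabla J*f\|_{W^{1,\infty}}\le C_\beta\|f\|_{C^\beta}.
\end{equation}
The second bound is dual to the first one with $p=2$. The other two are clear if $J\in W^{2,1}_{loc}$. For admissible kernels the first is \cite[Lemma 2]{BRB}, and the third follows from
\[
\partial_i(\partial_jJ*f)(x)=\int_\Omega\partial^2_{ij}J(x-y)(f(y)-f(x))\,dy-f(x)\int_\Gamma\partial_jJ(x-y)\nn_i(y)\,d\Gamma .
\]
Indeed, up to a bounded error, $\Gamma$ may be replaced by a tangent disc centered at the point nearest to $x$. On this disc the tangential components cancel by radial symmetry, and the normal one is dominated by the Poisson kernel.
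\end{oss}

Let $\mathcal X:=\{\ph\in L^\infty(\Omega):|\ph|\le1\}$, a compact subset of $V'$. For $\ph\in\mathcal X$ we put $\gv:=\nabla J*\ph$. As in \cite{CFG}, gradients are absorbed in the pressure, so that Darcy's law becomes
\begin{equation}\label{darcy}
\eta(\ph)\uu+\nabla\pi=\ph\,\gv,\qquad \uu\in G_{div},\quad\pi\in V,\quad(\pi,1)=0 .
\end{equation}
By the Lax-Milgram theorem, $\ph$ determines $\uu$ and $\pi$. We set $\mathcal F(\ph):=\ph\uu+m(\ph)\gv$.

\begin{defn}
A weak solution on $[0,T]$ with datum $\ph_0\in\mathcal X$ is a function $\ph\in H^1(0,T;V')$ with values in $\mathcal X$ such that $B(\ph)\in L^2(0,T;V)$, $\ph(0)=\ph_0$, and
\[
\langle\ph_t,\psi\rangle+(\nabla B(\ph),\nabla\psi)=(\mathcal F(\ph),\nabla\psi)\qquad\forall\psi\in V,\ \text{a.e. in }(0,T).
\]
\end{defn}

The definition in \cite{CFG} asks in addition that $\ph\in L^2(0,T;V)$.

\begin{thm}\label{exist}
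For all $n\ge1$, $T>0$ and $\ph_0\in\mathcal X$ there is a weak solution. If $n<3$, or if $\|\ph_0\|_\infty<1$, there is one in $L^2(0,T;V)$.
\end{thm}

\subsection{Basic estimates}

If $\vv\in G_{div}$ and $\eta(\ph)\vv+\nabla p=\fv$, then $\vv=P[(1-\eta(\ph)/\max\eta)\vv+\fv/\max\eta]$. By interpolation, the norm of $P$ on $L^r$ tends to $1$ as $r\to2$. A Neumann series therefore gives Meyers' estimate: for a structural $p_0>2$,
\begin{equation}\label{mey}
\|\vv\|\lesssim\|\fv\|,\qquad\|\vv\|_{p_0}\lesssim\|\fv\|_{p_0}.
\end{equation}
Let $\ph_1,\ph_2\in\mathcal X$ and $h:=\ph_2-\ph_1$. Subtracting the two Darcy's laws, we get
\begin{equation}\label{ddar}
\begin{gathered}
\eta(\ph_2)(\uu_2-\uu_1)+\nabla(\pi_2-\pi_1)=h\mathbf G+\ph_2\nabla J*h,\\
\mathbf G:=\gv_1-\uu_1\int_0^1\eta'(\ph_1+sh)\,ds .
\end{gathered}
\end{equation}
Since $\|\uu_1\|_{p_0}\lesssim1$ and $|h|\le2$, there is $\theta_0\in(0,1/2)$ such that
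\begin{equation}\label{dF}
\|\mathcal F(\ph_2)-\mathcal F(\ph_1)\|\lesssim\|(1+|\uu_1|)h\|\lesssim\|h\|_1^{\theta_0}.
\end{equation}
On the middle third of the interval between $\ph_1$ and $\ph_2$ we have $\lambda\gtrsim|h|^\kappa$. Hence
\begin{equation}\label{dB}
\|h\|_{2+\kappa}^{2+\kappa}\lesssim(B(\ph_2)-B(\ph_1),h).
\end{equation}
If $\ph_1,\ph_2$ are weak solutions, we test the difference of the equations by $(I-\Delta)^{-1}h$, with Neumann conditions, and find
\begin{equation}\label{crude}
\frac12\frac d{dt}\|h\|_{V'}^2+(B(\ph_2)-B(\ph_1),h)\lesssim\|(1+|\uu_1|)h\|\,\|h\|_{V'} .
\end{equation}
If $\ph$ is a weak solution in $L^2(0,T;V)$ and $\Psi\in C^2$ is convex, we may test by $\Psi'(\ph)$. The convective term vanishes, and Young's inequality gives
\begin{equation}\label{ent}
\frac d{dt}\int_\Omega\Psi(\ph)+\frac12\int_\Omega\Psi''(\ph)\lambda(\ph)|\nabla\ph|^2\lesssim\int_\Omega\Psi''(\ph)\lambda(\ph)(1-\ph^2)^2 .
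\end{equation}

\subsection{Proof of Theorem \ref{exist}}\label{sub:ex}

The mobility $m_\e:=m+\e(1-s^2)$ has $\lambda_\e=\lambda+\e f_0$ continuous and strictly positive, and the solution of $m_\e M''=1$, $M(0)=M'(0)=0$, is bounded. By \cite[Theorem 3.1]{CFG}, the corresponding problem has a weak solution $\ph_\e\in L^2(0,T;V)$. It satisfies \eqref{ent} with $\lambda_\e$ in place of $\lambda$, uniformly in $\e\le1$.

The choice $\Psi''=\lambda_\e$ bounds $\lambda_\e(\ph_\e)\nabla\ph_\e$ in $L^2(Q_T)$. So $B(\ph_\e)$ is bounded in $L^2(0,T;V)$, and $\ph_\e$ is bounded in $H^1(0,T;V')$. A subsequence converges in $C([0,T];V')$ by Ascoli's theorem, and then in $L^1(Q_T)$ by \eqref{dB}. In view of \eqref{dF}, the limit is a weak solution.

Next take $\Psi''=1/\lambda_\e$ with $\Psi(0)=\Psi'(0)=0$. If $\kappa<2$ or $\|\ph_0\|_\infty<1$, then $\Psi(\ph_0)$ is bounded uniformly in $\e$. Hence $\nabla\ph_\e$ is bounded in $L^2(Q_T)$. \qed

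\section{Existence of regular solutions}\label{sec:reg}

Up to the end of Section \ref{sec:uni} we assume $1\le n<3$. We write $\rho:=1-|\ph|$. The set $\mathcal D:=\{\ph\in C^1(\Ob):\max|\ph|<1\}$ is convex and dense in $\mathcal X$.

\begin{defn}
A weak solution is regular if it is H\"older continuous on $\Ob\times[0,T]$ and $\rho>0$ there.
\end{defn}

\begin{prop}\label{loc}
Let $\ph_0\in\mathcal D$ and $\rho_0:=1-\max|\ph_0|$.
\begin{description}
\item[(i)] A regular solution exists for a time which depends only on $\rho_0$ and $\|\ph_0\|_{C^1}$.
\item[(ii)] A regular solution on $[0,T]$ has $\uu$ bounded, and $\nabla\ph,\nabla\uu$ continuous on $\Ob\times(0,T]$. Moreover, $\rho\ge c(\rho_0,T)>0$.
\item[(iii)] The difference $h$ of two regular solutions satisfies $\|h(t)\|_{V'}\le e^{C_*t}\|h(0)\|_{V'}$, where $C_*$ depends on $\sup|\uu_1|$ and on a lower bound for $\rho_1,\rho_2$.
\end{description}
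\end{prop}

\begin{proof}
(i) Let $\tilde\ph$ lie in the closed ball of radius $\rho_0/2$ about $\ph_0$ in $C^{\beta,\beta/2}(\Ob\times[0,T])$. By Proposition \ref{ell}, $\mathcal F(\tilde\ph)$ is uniformly bounded. Solve the linear no-flux problem $\ph_t=\dv(\lambda(\tilde\ph)\nabla\ph-\mathcal F(\tilde\ph))$, $\ph(0)=\ph_0$. If $\beta$ is small in terms of $\rho_0$, Proposition \ref{par}(i) bounds $\ph$ in $C^{2\beta,\beta}$. By interpolation, $\ph-\ph_0=O(T^{\beta/2})$ in $C^{\beta,\beta/2}$. For small $T$ the map $\tilde\ph\mapsto\ph$ is thus a continuous compact map of the ball into itself, and Schauder's theorem applies.

(ii) By Proposition \ref{ell}, $\uu$ is bounded and H\"older continuous in space. By Proposition \ref{par}(ii), $\nabla\ph$ is H\"older continuous for $t>0$. Since $\gv$ is a gradient, \eqref{darcy} gives
\begin{equation}\label{curl}
\eta(\ph)\curl\uu=\nabla\ph\wedge(\gv-\eta'(\ph)\uu).
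\end{equation}
So $\uu(t)$ is locally bounded in $C^{1,\beta}$ by Proposition \ref{dc}. It is continuous in time with values in $L^2$, and hence in $C^1$.

For the lower bound, let $v:=1\pm\ph$, $p\ge2$, and $f:=\min(v,1)^{(\kappa-p)/2}$. From \eqref{ent} and Nash's inequality,
\[
\frac d{dt}\int_\Omega v^{-p}+c\|\nabla f\|^2\le Cp^2\|f\|^2\le c\|\nabla f\|^2+Cp^{d+2}\|f\|_1^2 .
\]
Set $Y_p:=\sup_t(1+\int_\Omega v^{-p})$ and note that $f\le1+v^{-p/2}$. The first inequality and Gronwall's lemma bound $Y_2$. The second gives $Y_p\le C\rho_0^{-p}+CTp^{d+2}Y_{p/2}^2$. Iterating over $p=2^j$, we see that $Y_p^{1/p}$ stays bounded.

(iii) In \eqref{crude} the dissipation now controls $\|h\|^2$, and we apply Young's inequality.
\end{proof}

\section{Further regularity properties for $\ph$ and $\uu$}\label{sec:fur}

We now derive estimates which do not depend on the initial datum. Let $\ph$ be a regular solution on $[0,\tau]$ with $\nabla\ph$ and $\nabla\uu$ continuous up to $t=0$. The flow $X_t$ of $\uu$ consists of volume preserving $C^1$ diffeomorphisms of $\Ob$. We write $\widehat f(x,t):=f(X_t(x),t)$. The \emph{action} of a Lipschitz curve $x:I\to\Ob$ is
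\[
\mathcal A(x):=\int_I\frac{|\dot x(t)|^2}{\hr(x(t),t)^\kappa}\,dt .
\]
By Proposition \ref{ell}, $[\pi(t)]_{\alpha,\Omega}\lesssim1$ for a structural $\alpha\in(0,1)$. Given $q>2$, set
\begin{equation}\label{W}
Z:=1+M_q(\nabla\ph),\qquad W:=t^{\alpha/2}Z^2+t^{1-\alpha/2}|\nabla\uu|^2 .
\end{equation}
These functions are continuous, and $|\nabla\uu|\le W+t^{\alpha/2-1}$.

\begin{thm}\label{unif}
There are structural $\tau_0,\beta\in(0,1)$ and $q>2$ such that, for $0<t\le\tau\le\tau_0$, we have $|DX_t|,|DX_t^{-1}|\le2$ and
\begin{equation}\label{smooth}
\|\ph(t)\|_{C^\beta}\lesssim t^{-\beta/2},\qquad\|\uu(t)\|_\infty\lesssim t^{(\alpha-1)/2}.
\end{equation}
The norm $\|\nabla\ph(t)\|_{C^\beta}$ is bounded in terms of lower bounds for $t$ and $\rho(t)$. Moreover, every Lipschitz curve $x:[0,t]\to\Ob$ satisfies
\begin{equation}\label{path}
\int_0^t\widehat W(x(s),s)\,ds\lesssim\tau^{\alpha/4}\big(1+\mathcal A(x)\big).
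\end{equation}
\end{thm}

\begin{proof}
We use a continuity argument. Suppose that, for some $t^*\le\tau$,
\begin{equation}\label{boot}
\sup_x\int_0^{t^*}|\nabla\uu(X_t(x),t)|\,dt\le\delta ,
\end{equation}
where $\delta$ is small and $\tau_0\le\delta^2$. Then $|DX_t^{\pm1}-I|\le2\delta$. The value of $\delta$ is fixed in Step 4, and the constants of Steps 1-3 do not depend on it. We shall prove all the assertions for $t\le t^*$. Then \eqref{path}, applied to constant curves, bounds the left hand side of \eqref{boot} by $C\tau_0^{\alpha/4}$. This is at most $\delta/2$ for small $\tau_0$, so that \eqref{boot} holds with $t^*=\tau$.

Fix $\ell>0$ with $2\ell^2\le t^*$. In Steps 1-5 we use the variables $x/\ell$, $t/\ell^2$ and the fields $\ell\uu$, $\ell\gv$, without changing notation. The domain is dilated accordingly. The equation for $\ph$ and the action are unchanged, and now $|\gv|\lesssim\ell$.

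\medskip
\textbf{Step 1.} We remove the drifts and the boundary. The function $\hp$ is a weak solution of the no-flux problem
\begin{equation}\label{lag}
\hp_t=\dv\big(\lambda(\hp)A\nabla\hp-m(\hp)\bv\big),
\end{equation}
with $A=(DX_t)^{-1}(DX_t)^{-\top}$ and $\bv=(DX_t)^{-1}\widehat\gv$. For $t>2$ we redefine $\hp$ by solving \eqref{lag} with $A=I$ and $\bv=0$. This problem is uniformly parabolic by the maximum principle.

Near $\Gamma$, use the coordinates $(p,\varsigma)$, where $p\in\Gamma$ is the nearest point and $\varsigma$ is the integral along the normal of the Jacobian of the normal coordinates. Then $dx=d\Gamma\,d\varsigma$. The map $\varsigma\mapsto-\varsigma$ is smooth and volume preserving, and its differential on $\Gamma$ is orthogonal. We extend $\hp$ evenly under this map. Equation \eqref{lag} then holds in the neighborhood of $\Omega$ of width $1$, with measurable coefficients such that $|A-I|\lesssim\delta$ and $|\bv|\lesssim\ell$.

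Let $v_\pm:=1\pm\hp$ and $R_\pm(x,y,t):=e^yv_\pm(x,t)$ for $|y|<1$. Since $\partial_yR_\pm=R_\pm$,
\begin{equation}\label{lift}
\partial_tR_\pm=\dv_{x,y}\big(\lambda(\hp)\mathbb A_\pm\nabla_{x,y}R_\pm\big),\qquad
\mathbb A_\pm:=\begin{pmatrix}A&\mp\,m\bv/(\lambda v_\pm)\\0&e^{-y}\end{pmatrix}.
\end{equation}
By \eqref{str} the off-diagonal block is $O(\ell)$. Thus $\mathbb A_\pm$ is bounded and uniformly elliptic.

\medskip
\textbf{Step 2.} We prove H\"older and Harnack estimates. Let $x_0$ be within distance $1/2$ from $\Omega$, and let $t_0\ge1/4$. Where $R_\pm<1/e$ we have $v_\pm<1$, and so $\lambda(\hp)\approx R_\pm^\kappa$. Hence $\min(R_\pm,1/e)$ is a supersolution of an equation as in Proposition \ref{dgv}, with $N=d+1$. At any time, one of the two functions $R_\pm$ is at least $1/e$ on half of a given cube.

Apply Proposition \ref{dgv}(i) about $(x_0,0)$, with a small structural $r$ and $s=t_0-3Lr^2/4$. We find that one of $v_\pm$ is at least $c$ on a cylinder of structural size centered at $(x_0,t_0)$. On this cylinder the other one, say $v$, satisfies $v\approx\hr$ and $\lambda(\hp)\approx v^\kappa$. So Proposition \ref{dgv}(ii)-(iii) applies to $e^yv$.

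Consequently, $\hp$ is bounded in $C^{\beta,\beta/2}$ for $t\ge1/4$. Moreover, there are $c_1\in(0,1/2)$ and $C_1\ge1$ such that
\begin{equation}\label{har}
\hr(x,t)\le C_1\hr(x',t')\quad\text{if }\ 1\le t\le t'\le t+c_1,\ \ |x-x'|^2\le c_1\hr(x,t)^\kappa(t'-t).
\end{equation}
Both statements hold within distance $1/2$ from $\Omega$.

\medskip
\textbf{Step 3.} We bound the velocity and obtain a first gradient estimate. As $X_t$ is bi-Lipschitz, $\ph(t)$ is bounded in $C^\beta$ for $1/4\le t\le2$. The oscillation of $\pi$ on unit balls is $O(\ell^\alpha)$. Proposition \ref{ell} and \eqref{J} give
\begin{equation}\label{vel}
\|\uu(t)\|_{C^\beta}+\|\gv(t)\|_{C^\beta}\lesssim\ell^\alpha,\qquad 1/4\le t\le2 .
\end{equation}
This proves \eqref{smooth}. It also shows that $\ph$, and hence $\gv$, is bounded in $C^{\beta,\beta/2}$ for these times.

Let $x\in\Ob$, $t\in[1,2]$, $\omega:=\rho(x,t)$, and $r:=c\,\omega^{\kappa+1/\beta}$. On $\Omega_r(x)\times(t-\omega^{-\kappa}r^2,t]$ we have $\rho\approx\omega$. Rescale this cylinder to unit size. Then $(\ph-\ph(x,t))/\omega$ is bounded in $C^{\beta,\beta/2}$ and solves an equation as in Proposition \ref{par}, with $A=I$, $\mathfrak a=\omega^{-\kappa}\lambda(\ph)$, drift $r\omega^{-\kappa}\uu$, and $\fv=-r\omega^{-1-\kappa}m(\ph)\gv$. By \eqref{str}, item (ii) applies with structural bounds. Thus $|\nabla\ph|\lesssim\omega/r$ and $[\nabla\ph]_\beta\lesssim\omega/r^{1+\beta}$ on $\Omega_{r/2}(x)$. This is the assertion on $\|\nabla\ph(t)\|_{C^\beta}$. With $K:=(\kappa+1/\beta)(1+1/\beta)$, it implies
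\begin{equation}\label{poly}
|\nabla\ph(x,t)|\lesssim\omega^{-K},\qquad \varrho^\beta[\nabla\ph(t)]_{\beta,\Omega_\varrho(x)}\lesssim\omega\quad\text{for }\varrho\le c\,\omega^K .
\end{equation}

\medskip
\textbf{Step 4.} We improve the gradient estimate along curves of small action. Set $c_2:=c_1(2C_1^2)^{-\kappa}/50$. Call a curve $x:I=[t_-,t_+]\to\Ob$ \emph{short} if $I\subset[1,2]$, $|I|\le c_1$ and $\mathcal A(x)\le c_2$. For a short curve let
\[
f(t):=\hr(x(t),t),\qquad f^*(t):=\max_{[t_-,t]}f .
\]
By the Cauchy-Schwarz inequality,
\begin{equation}\label{disp}
|x(t)-x(t')|^2\le c_2f^*(t)^\kappa(t-t'),\qquad t_-\le t'\le t .
\end{equation}
Choose $t'$ with $f(t')=f^*(t)$ and apply \eqref{har}. This gives $f\le f^*\le C_1f$.

For $k\ge0$ put $\omega_k:=2^{-k}$ and $I_k:=\{t\in I:\omega_k/2<f^*(t)\le\omega_k\}$. These sets are intervals and they partition $I$. For $t$ in the interior of $I_k$ define
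\[
s=s(t):=\operatorname{dist}(t,\partial I_k),\qquad r(t):=(c_2\omega_k^\kappa s)^{1/2}.
\]
If $|y-x(t)|\le4r(t)$, then $|y-x(t\pm s)|\le5r(t)$ by \eqref{disp}. Let $|t'-t|\le s/2$. We apply \eqref{har} first from $(x(t-s),t-s)$ to $(y,t')$, and then from $(y,t')$ to $(x(t+s),t+s)$. The choice of $c_2$ allows both steps, and we get
\[
\omega_k/(2C_1^2)\le\hr(y,t')\le C_1\omega_k .
\]

Rescale this cylinder by $r(t)$ in space and by $s$ in time. By \eqref{lag}, the bounded function $(\hp-\hp(x(t),t))/\omega_k$ solves an equation as in Proposition \ref{par}, with $\mathfrak a=\lambda(\hp)/(c_2\omega_k^\kappa)$. By item (i) it is H\"older continuous, and by \eqref{str} so is $\mathfrak a$. Set
\[
\sigma:=(2-\kappa)/8>0,\qquad\gamma:=\sigma/K .
\]
This is where $n<3$ is used. We now fix $\delta$ so small that item (iii) applies with this $\gamma$.

Let $y\in\Ob$ with $|y-x(t)|\le r(t)$, and put $Y:=X_t(y)$ and $\varrho:=c\,r(t)\omega_k^K$. The oscillation of $\ph(t)$ on $\Omega_\varrho(Y)$ is at most $C\omega_k(\varrho/r(t))^{1-\gamma}$. Writing $G(y,t):=|\nabla\ph(X_t(y),t)|$ and using \eqref{poly}, we obtain
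\[
G(y,t)\lesssim\varrho^{-1}\osc_{\Omega_\varrho(Y)}\ph+\varrho^\beta[\nabla\ph]_{\beta,\Omega_\varrho(Y)}\lesssim\frac{\omega_k^{1-K\gamma}}{r(t)}\lesssim\omega_k^{3\sigma}s^{-1/2}.
\]
We also have $G(y,t)\lesssim\omega_k^{-K}$. Take the geometric mean of the two bounds, with weight $\theta:=2\sigma/(K+3\sigma)$ on the second:
\begin{equation}\label{grad}
G(y,t)\lesssim\omega_k^\sigma\,s(t)^{-(1-\theta)/2}\qquad\text{if }t\in I_k,\ |y-x(t)|\le r(t).
\end{equation}
Fix $q\in(2,2/(1-\theta))$. The $q$-th power of the right hand side has integral $O(\omega_k^{\sigma q})$ over $I_k$. Constant curves on intervals of length at most $c_1$ are short. Summing over $k$, we get
\begin{equation}\label{stat}
\int_1^2G(y,t)^q\,\mathbf 1_{\{\hr(y,t)\le\omega\}}\,dt\lesssim\omega^{\sigma q}\qquad\forall y\in\Ob,\ \omega>0 .
\end{equation}

\medskip
\textbf{Step 5.} We show that every short curve satisfies
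\begin{equation}\label{goal}
\int_I\big(M_q(\nabla\ph)+\ell^{-\alpha}|\nabla\uu|\big)^2(X_t(x(t)),t)\,dt\lesssim|\log\ell|^2 .
\end{equation}
By \eqref{curl} and \eqref{vel}, $\curl\uu$ is the product of $\nabla\ph$ with a field whose $C^\beta$ norm is $O(\ell^\alpha)$. If $\kappa=0$, Proposition \ref{par}(ii) applies on unit cylinders and gives $\|\nabla\ph(t)\|_{C^\beta}\lesssim1$. Then \eqref{goal} follows from \eqref{dc2}. So let $\kappa>0$.

For dyadic $r\le C/\ell$ set
\[
G_r(t):=\Big(r^{-d}\int_{\Omega_r(x(t))}G(y,t)^q\,dy\Big)^{1/q},\qquad E_r:=\{t\in I:c\,f(t)^K\le r\}.
\]
We apply \eqref{dc2} with radius $cf(t)^K$. By \eqref{poly}, the supremum of $|\nabla\ph|$ on this ball exceeds its mean by at most a constant. Since $X_t$ is bi-Lipschitz,
\begin{equation}\label{sum}
\big(M_q(\nabla\ph)+\ell^{-\alpha}|\nabla\uu|\big)(X_t(x(t)),t)\lesssim1+\sum_rG_r(t)\mathbf 1_{E_r}(t).
\end{equation}
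Fix $r$ and put $\bar r:=\min(r,1)$. If $t\in E_r\cap I_k$, then $\omega_k\lesssim\bar r^{1/K}$. By H\"older continuity, $\hr(t)\lesssim\bar r^{1/K}$ on $\Omega_r(x(t))$ as well. We split $E_r$ in two parts.

On the part where $r\le r(t)$, estimate \eqref{grad} shows that the integral of $G_r^q$ is $O(\bar r^{\sigma q/K})$.

Now let $t\in I_k$ and $r>r(t)$. By \eqref{disp}, $x(t)$ is within distance $r$ from the position of the curve at an endpoint of $I_k$. If $\omega_k^\kappa\le r^2$, it is also within distance $r$ from $x(t_-)$. There are only $O(1+|\log\bar r|)$ indices with $\omega_k^\kappa>r^2$. Hence, for all these times, $\Omega_r(x(t))$ lies in a fixed union of $O(1+|\log\bar r|)$ balls of radius $2r$. We integrate \eqref{stat}, with $\omega=C\bar r^{1/K}$, over this union. Altogether,
\[
\int_{E_r}G_r^q\,dt\lesssim(1+|\log\bar r|)\,\bar r^{\sigma q/K}.
\]
Minkowski's inequality in \eqref{sum} now yields \eqref{goal}.

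\medskip
\textbf{Step 6.} Any Lipschitz curve on $[1,2]$ can be cut into $O(1+\mathcal A(x))$ short ones. In the original variables, \eqref{goal} and \eqref{W} therefore give
\[
\int_{\ell^2}^{2\ell^2}\widehat W(x(s),s)\,ds\lesssim\ell^\alpha|\log\ell|^2\big(1+\mathcal A(x)\big).
\]
Summing over $\ell^2=2^{-j}t$, $j\ge1$, we obtain \eqref{path}.
\end{proof}

\begin{oss}\label{glob}\rm
Theorem \ref{unif} applies to any regular solution after a positive shift in time. Together with Proposition \ref{loc}(ii), it keeps $\|\ph(t)\|_{C^1}$ and $1/\rho$ bounded as $t$ approaches any finite positive time. Hence regular solutions are global. By Proposition \ref{loc}(iii) they define a semigroup $S(t)$ on $\mathcal D$.
\end{oss}

\section{Uniqueness and continuous dependence}\label{sec:uni}

We can now state our main result.

\begin{thm}\label{main}
Let $d=2,3$, and let \textbf{(H1)}-\textbf{(H3)} hold with $1\le n<3$. For every $\ph_0\in\mathcal X$ and $T>0$, problem \eqref{sy1}-\eqref{sy3} has exactly one weak solution. It belongs to $C([0,T];H)\cap L^2(0,T;V)$ and satisfies \eqref{smooth} with $\min(t,1)$ in place of $t$ on the right hand sides. There is a structural $C$ such that any two weak solutions satisfy
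\begin{equation}\label{stab}
\|\ph_2(t)-\ph_1(t)\|_{V'}\le Ce^{Ct}\|\ph_{02}-\ph_{01}\|_{V'},\qquad t\in[0,T].
\end{equation}
\end{thm}

The proof uses the following weight.

\begin{lem}\label{weight}
For every $\Lambda\ge1$ there is $\tau\in(0,\tau_0]$, depending only on $\Lambda$ and on the structure, with the following property. For each solution as in Theorem \ref{unif} there is $w\in C^1(\Ob\times[0,\tau])$ such that $0\le w\le1$ and
\begin{equation}\label{HJ}
w_t+\uu\cdot\nabla w\ge\Lambda\big(W+\rho^\kappa|\nabla w|^2\big)-1 .
\end{equation}
\end{lem}

\begin{proof}
Let $\theta:=1/(128\Lambda)$ and
\[
w_0(y,t):=\sup\Big\{\Lambda\int_0^t\widehat W(x(s),s)\,ds-\theta\mathcal A(x)\Big\},
\]
where the supremum is over Lipschitz curves $x:[0,t]\to\Ob$ with $x(t)=y$. Constant curves give $w_0\ge0$. By \eqref{path}, $w_0\le1$ if $\tau$ is small. The function $w_0$ is lower semicontinuous, as one sees by changing a curve near its endpoint. For $t<0$ set $w_0=\widehat W=0$ and $\hr(t)=\hr(0)$. Extend these three functions to a neighborhood of $\Ob$ by composing with the nearest point projection, which is $2$-Lipschitz there.

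Any curve can be prolonged by the projection of a segment with constant velocity $\xi$. Therefore, in the sense of distributions,
\[
\partial_tw_0+\xi\cdot\nabla w_0\ge\Lambda\widehat W-4\theta|\xi|^2\hr^{-\kappa}\qquad\forall\xi\in\mathbb R^d .
\]
Let $\widehat w$ be a mollification of $w_0$ which only involves earlier times. The functions $\widehat W$ and $\hr^{-\kappa}$ are uniformly continuous. So, if the mollification is fine enough,
\[
\widehat w_t+\xi\cdot\nabla\widehat w\ge\Lambda\widehat W-1-8\theta|\xi|^2\hr^{-\kappa}\quad\text{on }\Ob\times[0,\tau],\ \text{for all }\xi .
\]
The choice $\xi=-\hr^\kappa\nabla\widehat w/(16\theta)$ gives $\widehat w_t\ge\Lambda\widehat W-1+4\Lambda\hr^\kappa|\nabla\widehat w|^2$. Since $|DX_t^{-1}|\le2$, the function $w(\cdot,t):=\widehat w(X_t^{-1}(\cdot),t)$ satisfies \eqref{HJ}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We first compare nearby regular solutions. Then we extend $S(t)$ to a Lipschitz semigroup on $\mathcal X$, and finally we show that every weak solution is one of its trajectories.

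\medskip
\textbf{Step 1.} Let $\ph_1,\ph_2$ be regular solutions on $[0,\tau]$ as in Theorem \ref{unif}. The functions $\rho,Z,W,w$ are those associated with $\ph_1$. Suppose that $h:=\ph_2-\ph_1$ satisfies
\begin{equation}\label{close}
|h|\le\rho/2,\qquad|\nabla h|\le1 .
\end{equation}
We claim that $\|h(t)\|_{V'}\lesssim\|h(0)\|_{V'}$ on $[0,\tau]$, for a structural $\tau$. The constants in this step do not depend on $\Lambda$.

Define $\psi(t)\in H^2(\Omega)$, with $\partial_\nn\psi=0$, by
\begin{equation}\label{psi}
(e^w\nabla\psi,\nabla\chi)+(\psi,\chi)=(h,\chi)\qquad\forall\chi\in V .
\end{equation}
Then $E:=(h,\psi)\approx\|\psi\|_V^2\approx\|h\|_{V'}^2$, and
\begin{equation}\label{dE}
\frac12E'+\frac12\int_\Omega w_te^w|\nabla\psi|^2=\langle h_t,\psi\rangle=\mathcal I_1+\mathcal I_2+\mathcal I_3,
\end{equation}
where
\begin{align*}
\mathcal I_1&:=(B(\ph_2)-B(\ph_1),\Delta\psi)+(m(\ph_2)\gv_2-m(\ph_1)\gv_1,\nabla\psi),\\
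\mathcal I_2&:=(h,\uu_1\cdot\nabla\psi),\qquad\mathcal I_3:=(\uu_2-\uu_1,\ph_2\nabla\psi).
\end{align*}

By \eqref{str} and \eqref{close}, $B(\ph_2)-B(\ph_1)=ah$ with $a\approx\rho^\kappa$, and $|m(\ph_2)-m(\ph_1)|\lesssim a|h|$. Moreover, $\Delta\psi=e^{-w}(\psi-h)-\nabla w\cdot\nabla\psi$. Using \eqref{J} for $\nabla J*h$, and absorbing the other terms containing $h$ into $-\int ae^{-w}h^2$, we get
\[
\mathcal I_1\le CE+C\int_\Omega\rho^\kappa|\nabla w|^2|\nabla\psi|^2 .
\]

For $\mathcal I_2$ we take $\chi=\uu_1\cdot\nabla\psi$ in \eqref{psi} and integrate by parts:
\[
\mathcal I_2=\int_\Omega e^w(\nabla\uu_1\nabla\psi)\cdot\nabla\psi-\frac12\int_\Omega(\uu_1\cdot\nabla w)e^w|\nabla\psi|^2 .
\]
The first integral is at most $Ct^{\alpha/2-1}E+C\int_\Omega W|\nabla\psi|^2$.

For $\mathcal I_3$, let $\vv\in G_{div}$ solve $\eta(\ph_2)\vv+\nabla p=\ph_2\nabla\psi$. Then $\|\vv\|\lesssim E^{1/2}$ and
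\[
\eta(\ph_2)\curl\vv=\nabla\ph_2\wedge(\nabla\psi-\eta'(\ph_2)\vv).
\]
Since $|\nabla\ph_2|\le Z$, estimate \eqref{dc1} gives $\|Z^{-1}\nabla\vv\|\lesssim E^{1/2}$. By \eqref{ddar},
\[
\mathcal I_3=(\eta(\ph_2)(\uu_2-\uu_1),\vv)=(h,\mathbf G\cdot\vv)+(\ph_2\nabla J*h,\vv).
\]
The last term is $O(E)$ by \eqref{J}. From \eqref{smooth} and \eqref{J},
\[
|\mathbf G|\lesssim t^{(\alpha-1)/2},\qquad|\nabla\mathbf G|\lesssim t^{-\beta/2}+|\nabla\uu_1|+t^{(\alpha-1)/2}Z .
\]
We take $\chi=\mathbf G\cdot\vv$ in \eqref{psi}, and find
\begin{align*}
\mathcal I_3&\lesssim t^{\alpha/2-1}E+\Big(\big\||\nabla\uu_1|\nabla\psi\big\|+t^{(\alpha-1)/2}\|Z\nabla\psi\|\Big)\big(\|\vv\|+\|Z^{-1}\nabla\vv\|\big)\\
&\lesssim t^{\alpha/2-1}E+\int_\Omega W|\nabla\psi|^2 .
\end{align*}

Inserting the three estimates into \eqref{dE}, we obtain, for a structural $C_2\ge1$,
\[
E'\le Ct^{\alpha/2-1}E+\int_\Omega\Big(C_2\big(W+\rho^\kappa|\nabla w|^2\big)-w_t-\uu_1\cdot\nabla w\Big)e^w|\nabla\psi|^2 .
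\]
We choose $\Lambda=C_2$ in Lemma \ref{weight}, which fixes $\tau$. Then $E'\lesssim t^{\alpha/2-1}E$, and Gronwall's lemma proves the claim.

\medskip
\textbf{Step 2.} Let $\ph_{01},\ph_{02}\in\mathcal D$ and $h_0:=\ph_{02}-\ph_{01}$. For $s\in[0,1]$ put $\ph^s(t):=S(t)(\ph_{01}+sh_0)$. Fix $s$ and $0<t_0<t\le\tau$. By Proposition \ref{loc},
\[
\|\ph^{s'}(t')-\ph^s(t')\|_{V'}\le e^{C_*t'}|s'-s|\,\|h_0\|_{V'},\qquad 0\le t'\le2\tau,
\]
with $C_*$ independent of $s'$ and $t_0$. By Theorem \ref{unif}, the functions $\ph^{s'}$ are uniformly bounded in $C^{1,\beta}(\Ob)$ on $[t_0,t_0+\tau]$. By interpolation, \eqref{close} holds on this interval when $s'$ is close to $s$. Step 1 gives
\[
\limsup_{s'\to s}\frac{\|\ph^{s'}(t)-\ph^s(t)\|_{V'}}{|s'-s|}\le Ce^{C_*t_0}\|h_0\|_{V'} .
\]
Let $t_0\to0$. As $s$ is arbitrary, $s\mapsto\ph^s(t)$ is Lipschitz with constant $C\|h_0\|_{V'}$. Iterating in time, we obtain \eqref{stab} for regular solutions.

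By density, $S(t)$ extends to a semigroup on $\mathcal X$ which satisfies \eqref{stab}. The estimates and the compactness argument of Section \ref{sub:ex} apply to regular solutions, with $\lambda$ in place of $\lambda_\e$. So the trajectories of $S$ are weak solutions in $L^2(0,T;V)$, and hence in $C([0,T];H)$. They inherit \eqref{smooth}.

\medskip
\textbf{Step 3.} Let $h$ be the difference of two arbitrary weak solutions with the same datum. By \eqref{crude} and \eqref{dF},
\[
\|h(t)\|_{V'}\lesssim\int_0^t\|h\|_1^{\theta_0}\lesssim t .
\]
Going back to \eqref{crude} and using \eqref{dB}, we get $\int_0^t\|h\|_{2+\kappa}^{2+\kappa}\lesssim t^2$. Jensen's inequality then improves the previous bound to
\begin{equation}\label{tang}
\|h(t)\|_{V'}\lesssim t^{1+\theta_1},\qquad\theta_1:=\theta_0/(2+\kappa).
\end{equation}
Now let $\ph$ be any weak solution and $t_j:=jt/N$. By the semigroup property, Step 2 and \eqref{tang},
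\begin{align*}
\|\ph(t)-S(t)\ph_0\|_{V'}&\le\sum_{j=1}^N\big\|S(t-t_j)\ph(t_j)-S(t-t_j)S(t/N)\ph(t_{j-1})\big\|_{V'}\\
&\le Ce^{Ct}N(t/N)^{1+\theta_1}.
\end{align*}
Letting $N\to\infty$, we conclude that $\ph(t)=S(t)\ph_0$. \qed

\section{Failure of Lipschitz dependence for $n\ge3$}\label{sec:sharp}

\begin{thm}\label{sharp}
Let $d=2,3$, and let \textbf{(H1)}-\textbf{(H3)} hold with $n\ge3$. Assume that $J*1$ is not constant in $\Omega$. For all $T,L>0$ there are $\ph_{01},\ph_{02}\in C^\infty(\Ob)$, with $\max|\ph_{0i}|<1$, such that any corresponding weak solutions in $L^2(0,T;V)$ satisfy
\[
\|\ph_2(T)-\ph_1(T)\|_{V'}>L\|\ph_{02}-\ph_{01}\|_{V'} .
\]
\end{thm}

\begin{oss}\rm
Such solutions exist by Theorem \ref{exist}. The viscosity may be constant. The assumption on $J$ holds for the Newtonian kernel, since then $\Delta(J*1)\ne0$. Some assumption is needed, because for $J=0$ there is no convection and \eqref{stab} holds for every $n$.
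\end{oss}

Choose coordinates such that $0\in\Omega$ and $(\nabla J*1)(0)=\eta(1)b_0\mathbf e_d$ with $b_0>0$. The function $\lambda_*(v):=\lambda(1-v)$ belongs to $C^2([0,2])$, and $\lambda_*(0)=\lambda_*'(0)=0$. Put $\nu:=\lambda_*''(0)/2$, which is positive if $n=3$ and zero if $n>3$. We shall see that bumps of $1-\ph$ of small and comparable height and width are governed by a scale invariant equation. We first produce large deformations for that equation, and then return to our system.

\subsection{The limit equation}

Let $\Phi$ be the fundamental solution of $\Delta$ in $\mathbb R^d$, and let $\UU z:=b_0(\nabla\partial_d\Phi*z-z\mathbf e_d)$ be the Leray projection of $-b_0z\mathbf e_d$. Given a smooth traceless matrix $\Sigma(t)$, consider
\begin{equation}\label{mod}
z_t+(\UU z+\Sigma(t)x)\cdot\nabla z=\frac\nu3\Delta z^3\qquad\text{in }\mathbb R^d\times[0,T].
\end{equation}
By a \emph{solution} of \eqref{mod} we mean a smooth, nonnegative, compactly supported one.

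\begin{lem}\label{cub}
Let $p$ and $k$ be smooth, with $k$ rapidly decaying, and let $s\ge4$ be an integer. If $\|k\|_{H^s}\le1$, then
\[
\big(\Delta((p+k)^3-p^3),k\big)_{H^s}\le C\|k\|_{H^s}^2,
\]
where $C$ depends only on $s$ and $\|\nabla p\|_{W^{s+1,\infty}}$. If $p=0$, the inequality holds for all $k$ with $C=C_s\|\nabla k\|_{L^\infty}^2$.
\end{lem}

\begin{proof}
A derivative of order $j$ of $w^3/3$ has the form $w^2D^jw+wQ_2(w)+Q_3(w)$. Here $Q_2$ and $Q_3$ are sums of products of two and three derivatives of $w$, respectively, each of order at least one and of total order $j$. Take $w=p+k$ and $1\le j\le s+1$. Then
\[
\tfrac13D^j(w^3-p^3)=w^2D^jk+wR_1+R_2,
\]
where $R_1=2kD^jp+Q_2(w)-Q_2(p)$ and $R_2=-k^2D^jp+kQ_2(p)+Q_3(w)-Q_3(p)$. The Gagliardo-Nirenberg inequalities give $\|R_1\|_{L^2}+\|\nabla R_2\|_{L^2}\le C\|k\|_{H^s}$. We multiply by $-D^jk$ and integrate. The term with $R_1$ is absorbed into $-\int w^2|D^jk|^2$, and the term with $R_2$ is integrated by parts. If $p=0$, the bounds for $R_1$ and $\nabla R_2$ hold with $C_s\|\nabla k\|_{L^\infty}$ and $C_s\|\nabla k\|_{L^\infty}^2$ in place of $C$.
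\end{proof}

Together with the usual commutator estimate, the lemma gives
\begin{equation}\label{Hs}
\frac d{dt}\|z\|_{H^s}\le C_s\big(|\Sigma|+\|z\|_{H^4}+\|z\|_{H^4}^2\big)\|z\|_{H^s},\qquad s\ge4,
\end{equation}
and a similar bound for differences. By the vanishing viscosity method, each nonnegative datum in $C_c^\infty$ thus generates a unique solution, which exists as long as its $H^4$ norm is bounded. Its sign and its support are carried by the flow, because $\Delta z^3$ is $z$ times a bounded function.

Let $M'=\Sigma M$ and $M(0)=I$. Fix a nonnegative $f\in C_c^\infty$. For small $\delta$, \eqref{Hs} shows that the solution $\zeta$ with datum $\delta f$ exists on $[0,T]$ and is $O(\delta)$ in $H^6$. Therefore
\begin{equation}\label{small}
\|\zeta(t)-\delta f\circ M(t)^{-1}\|_{H^4}=O(\delta^2).
\end{equation}
The threshold for $\delta$ and the constant depend only on $f$, $T$ and a bound for $\int_0^T|\Sigma|$.

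\begin{lem}\label{glue}
Let $z$ solve \eqref{mod} with $\Sigma=0$, and let $y(t)$ be a trajectory of $\UU z$ outside the support of $z$. Let $\zeta$ solve \eqref{mod} with $\Sigma(t)=\nabla\UU z(y(t),t)$. For small $r>0$, the solution $z^r$ of \eqref{mod} with $\Sigma=0$ and datum $z(0)+r\zeta((\cdot-y(0))/r,0)$ exists on $[0,T]$. Moreover, as $r\to0$,
\[
\zeta^r(x,t):=r^{-1}(z^r-z)(y(t)+rx,t)\to\zeta\quad\text{in }C([0,T];H^4(\mathbb R^d)).
\]
\end{lem}

\begin{proof}
Set $\tilde z(x,t):=r^{-1}z(y(t)+rx,t)$ and $\bv(x,t):=r^{-1}(\UU z(y(t)+rx,t)-\dot y(t))$. All space derivatives of $\tilde z$ and $\bv$ of positive order are bounded uniformly in $r$. Moreover, $\tilde z$ vanishes on a ball of radius proportional to $1/r$, and $\bv\to\Sigma x$ in $C^\infty_{loc}$. For small $r$, the function $p:=\tilde z+\zeta$ satisfies $p^3=\tilde z^3+\zeta^3$. Hence $k:=\zeta^r-\zeta$ solves
\[
k_t+(\bv+\UU\zeta+\UU k)\cdot\nabla k+\UU k\cdot\nabla p=\frac\nu3\Delta((p+k)^3-p^3)-(\bv-\Sigma x)\cdot\nabla\zeta-\UU\zeta\cdot\nabla\tilde z,
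\]
with $k(0)=0$. The last two terms tend to zero in $H^4$, uniformly in time. By Lemma \ref{cub}, as long as $\|k\|_{H^4}\le1$ we have $\frac d{dt}\|k\|_{H^4}\le C\|k\|_{H^4}+o(1)$, where $C$ depends on $z,\zeta$ but not on $r$. Gronwall's lemma concludes the proof.
\end{proof}

\begin{prop}\label{amp}
For all $T,L>0$ there are solutions $z_1,z_2$ of \eqref{mod} with $\Sigma=0$, and functions $\Theta,\chi\in C_c^\infty(\mathbb R^d)$, such that
\[
z_2(0)-z_1(0)=\partial_d\Theta,\qquad\int_{\mathbb R^d}(z_2-z_1)(T)\chi>L\|\Theta\|_{L^2}\|\nabla\chi\|_{L^2}.
\]
\end{prop}

\begin{proof}
\textbf{Step 1.} Consider pairs $(z,y)$ as in Lemma \ref{glue}, where $z$ is invariant under orthogonal transformations of $(x_1,\dots,x_{d-1})$ and $y$ lies on the $x_d$-axis. By symmetry,
\[
\Sigma(t)=\sigma(t)\operatorname{diag}\big(\tfrac{-1}{d-1},\dots,\tfrac{-1}{d-1},1\big).
\]
We require $\sigma\ge0$ and set $a:=\exp\int_0^T\sigma$. The solution $z=0$ gives such a pair. We claim that $a$ can exceed any given $L'$.

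Suppose that $a\le L'$. The homogeneous function $\partial_d^3\Phi$ is positive at $\mathbf e_d$, and hence on a closed circular cone $\mathcal C$ about $\mathbf e_d$, without its vertex. Fix a nonzero symmetric $f\ge0$ in $C_c^\infty$, supported in $-\mathcal C$. Since $\sigma\ge0$, the matrices $M(t)$ map $\mathcal C$ into itself, and $|M(t)|\le L'$. Let $\zeta$ be as in \eqref{small}, and let $\xi$ solve $\dot\xi=\Sigma\xi+\UU\zeta(\xi)$, $\xi(0)=0$. Then $\xi=O(\delta)$ and
\[
\partial_d(\UU\zeta)_d(\xi(t),t)=\delta b_0\int_{\mathbb R^d}\partial_d^3\Phi(-M(t)x)f(x)\,dx+O(\delta^2).
\]
We can thus fix $\delta$ such that this quantity is at least $2c_*$, where $c_*>0$ depends on $L'$ and $T$ but not on the pair.

Apply Lemma \ref{glue}. The trajectory of $\UU z^r$ starting from $y(0)$ lies on the axis and outside the support of $z^r$. It has the form $y+r\xi^r$, with $\xi^r\to\xi$ uniformly. Along it, $\nabla\UU z^r$ converges uniformly to $\Sigma+\nabla\UU\zeta(\xi)$. For small $r$ we therefore get a new pair whose rate is at least $\sigma+c_*$. Each such step increases $\log a$ by at least $c_*T$, and the claim follows after finitely many steps.

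\medskip
\textbf{Step 2.} Take a pair with $a>L'$. Fix, independently of $L'$, a nonzero $\theta\in C_c^\infty$. Choose nonnegative $f_1,f_2\in C_c^\infty$ with $f_2-f_1=\partial_d(\theta\circ M(T))$. Then $(f_2-f_1)\circ M(T)^{-1}=a\,\partial_d\theta$. Let $z_1,z_2$ be given by Lemma \ref{glue} with $\zeta(0)=\delta f_1$ and $\zeta(0)=\delta f_2$. Put
\[
\Theta(x):=\delta r^2\theta\big(M(T)(x-y(0))/r\big),\qquad\chi(x):=(\partial_d\theta)\big((x-y(T))/r\big).
\]
Then $z_2(0)-z_1(0)=\partial_d\Theta$ and $\|\Theta\|_{L^2}\|\nabla\chi\|_{L^2}=\delta r^{1+d}\|\theta\|_{L^2}\|\nabla\partial_d\theta\|_{L^2}$. If first $\delta$ and then $r$ are small, \eqref{small} and Lemma \ref{glue} give
\[
\int_{\mathbb R^d}(z_2-z_1)(T)\chi\ge\tfrac12a\,\delta r^{1+d}\|\partial_d\theta\|_{L^2}^2 .
\]
It remains to take $L'$ large.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

Let $z$ solve \eqref{mod} with $\Sigma=0$. For small $\e>0$, the function $z_\e(x,t):=\e z(x/\e,t)$ solves the same equation and is supported in $\Omega$. Let $\ph\in L^2(0,T;V)$ be a weak solution with $\ph_0=1-\e^3-z_\e(0)$. Set $v:=1-\ph$ and $k:=v-z_\e$. We claim that
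\begin{equation}\label{conv}
\sup_{[0,T]}\|k\|=o(\e^{1+d/2})\qquad\text{as }\e\to0 .
\end{equation}
In this proof the constants may depend on $z$ and $T$.

Fix $\Lambda$ such that $z_\e,v(0)\le\Lambda\e$. Since $n\ge3$, we have $\lambda(\ph)(1-\ph^2)^2\lesssim v^4$. We use \eqref{ent} with $\Psi=v^p$, for a fixed $p\ge2$, and then with $\Psi=(v-\Lambda\e)_+^3$. This gives
\begin{equation}\label{vp}
\|v(t)\|_p\le C_p\,\e^{1+d/p},\qquad\int_\Omega(v(t)-\Lambda\e)_+^3\lesssim\int_0^t\|v\|_5^5\lesssim\e^{5+d}.
\end{equation}
As $\gv$ is a gradient, \eqref{darcy} can be written as
\[
\eta(1)\uu=P\big[-v\nabla J*1+v\nabla J*v+(\eta(1)-\eta(\ph))\uu\big],
\]
and \eqref{mey} gives $\|\uu\|_{p_0}\lesssim\|v\|_{p_0}$. By H\"older's inequality and \eqref{vp}, the last two terms in brackets are $O(\e^{2+d/2})$ in $L^2$. The field $\nabla J*1$ is Lipschitz. Moreover, $\UU z_\e-P(-b_0z_\e\mathbf e_d)$ is the gradient of a harmonic function in $\Omega$, with Neumann datum $\UU z_\e\cdot\nn=O(\e^{1+d})$. Hence
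\begin{equation}\label{du}
\|\uu-\UU z_\e\|\lesssim\|k\|+o(\e^{1+d/2}).
\end{equation}

Testing the equation for $k$ by $k$, we obtain
\begin{align*}
\frac12\frac d{dt}\|k\|^2+\int_\Omega\lambda_*(v)|\nabla k|^2={}&-((\uu-\UU z_\e)\cdot\nabla z_\e,k)+(R_\e,k)-(m(\ph)\gv,\nabla k)\\
&-\big((\lambda_*(v)-\lambda_*(z_\e))\nabla z_\e,\nabla k\big),
\end{align*}
where $R_\e:=\dv((\lambda_*(z_\e)-\nu z_\e^2)\nabla z_\e)$. We have $|\nabla z_\e|\lesssim1$ and $|\Delta z_\e|\lesssim1/\e$. So the first term is controlled by \eqref{du}, and $\|R_\e\|=o(\e^{1+d/2})$. The third term is at most $\int\lambda_*(v)|\nabla k|^2+C\|v\|_4^4$.

For the last term let $\Xi(s,k):=\int_0^k(\lambda_*(s+s')-\lambda_*(s))\,ds'$. Then $|\Xi|\lesssim(s+|k|)k^2$ and $|\partial_s\Xi|\lesssim k^2$. After an integration by parts, the last term equals
\[
\int_\Omega\Big(\Xi(z_\e,k)\Delta z_\e+\partial_s\Xi(z_\e,k)|\nabla z_\e|^2\Big)\lesssim\|k\|^2+\e^{-1}\|k\|_3^3\lesssim\|k\|^2+\e^{4+d}.
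\]
Here we used \eqref{vp}, together with $|k|\le2\Lambda\e$ where $v\le2\Lambda\e$ and $|k|\le2(v-\Lambda\e)$ elsewhere. Altogether, $\frac d{dt}\|k\|^2\lesssim\|k\|^2+o(\e^{2+d})$. Since $k(0)=\e^3$ and $d\le3$, this proves \eqref{conv}.

We apply \eqref{conv} to the solutions $z_1,z_2$ of Proposition \ref{amp}. The difference of the initial data is $\partial_d(\e^2\Theta(\cdot/\e))$, up to the sign. Therefore
\[
\|\ph_{02}-\ph_{01}\|_{V'}\le\e^{2+d/2}\|\Theta\|_{L^2}.
\]
At time $T$ we test with $\chi(\cdot/\e)$, whose norm in $V$ is $\e^{d/2-1}(\|\nabla\chi\|_{L^2}+o(1))$. This gives
\[
\|\ph_2(T)-\ph_1(T)\|_{V'}\ge\e^{2+d/2}\Big(\|\nabla\chi\|_{L^2}^{-1}\int_{\mathbb R^d}(z_2-z_1)(T)\chi+o(1)\Big).
\]
For small $\e$ the right hand side exceeds $L\|\ph_{02}-\ph_{01}\|_{V'}$. \qed

\section{Concluding remarks}\label{sec:con}

For $n\ge3$, Theorem \ref{sharp} rules out \eqref{stab}, but it does not produce two solutions with the same datum. The set $\mathcal X$ is compact in $V'$, and limits of weak solutions are weak solutions. Hence uniqueness for all data is equivalent to the existence of some uniform modulus of continuity in $V'$. We do not know whether a modulus weaker than the Lipschitz one exists in this range.

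We have not considered $0\le n<1$. There the diffusion is singular, and for $0<n<1$ the mobility is no longer Lipschitz. The estimate of $\mathcal I_1$ in Section \ref{sec:uni} uses the boundedness of $\lambda$, and would have to be replaced.

\end{document}
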